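\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\ep{\varepsilon}

\begin{document}

\title[The CLT for R\'enyi divergence]
{A short proof of the central limit theorem for R\'enyi divergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bobkov, Chistyakov and G\"otze characterized the distributions whose normalized
sums converge to the normal law in R\'enyi divergence of order $\alpha>1$.
We give a short self-contained proof of their theorem, including the rates,
the asymptotic expansion and the non-uniform local limit theorem. One argument
covers all orders and all dimensions, and no earlier limit theorem is used.
\end{abstract}

\maketitle

\section{{\bf Introduction}}

\noindent
Let $Z$ be a standard normal random vector in $\R^d$, with density $\varphi$.
For a random vector $Y$ with density $p$, the R\'enyi divergence of order
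$\alpha\in(1,\infty)$ from $Z$ is
$$
D_\alpha(Y||Z)=\frac{1}{\alpha-1}\,\log\int_{\R^d}
\Big(\frac{p}{\varphi}\Big)^\alpha\varphi\,dx.
$$
It is infinite by convention if $Y$ has no density. The order $\alpha=2$
corresponds to Pearson's distance $\chi^2(Y,Z)=e^{D_2(Y||Z)}-1$. We write
$\beta=\alpha/(\alpha-1)$ for the conjugate exponent.

Throughout, $X,X_1,X_2,\dots$ are independent, identically distributed random
vectors in $\R^d$ with mean zero and identity covariance. Put
$$
Z_n=\frac{X_1+\dots+X_n}{\sqrt n},
$$
and let $p_n$ be the density of $Z_n$ when it exists, taken continuous whenever
possible.

By a theorem of Barron [B], the relative entropy of $Z_n$ with respect to $Z$
tends to zero as soon as it is finite for one $n$. For $D_\alpha$ this is
false, because large deviations contribute to the integral. Fomin [F] gave a
sufficient condition for convergence in $\chi^2$, and the problem was settled
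by Bobkov, Chistyakov and G\"otze [B-C-G] with the three theorems below.
Related work is surveyed in [B-G].

\vskip4mm
{\bf Theorem 1.1.} {\it Let $d=1$. For $\chi^2(Z_n,Z)\to0$ it is necessary and
sufficient that $\chi^2(Z_{n_0},Z)<\infty$ for some $n_0$ and that
$\E\,e^{tX}<e^{t^2}$ for every real $t\ne0$. Under these conditions, for each
integer $s\ge3$,
\begin{equation}
\chi^2(Z_n,Z)=\sum_{j=1}^{s-2}\frac{c_j}{n^j}+O\big(n^{-(s-1)}\big),
\tag{1.1}
\end{equation}
where $c_j$ is a polynomial in the moments $\alpha_r=\E X^r$, $3\le r\le 2j+1$.
Moreover, $c_1=\alpha_3^2/6$, and $c_2=(\alpha_4-3)^2/24$ if $\alpha_3=0$.}

\vskip4mm
The range $r\le 2j+1$ is the one derived in Section 11 of [B-C-G]. The range
$r\le j+2$ printed in their Theorem 1.1 is too small when $j=3$; see Remark 5.3.
The main theorem treats every order and every dimension.

\vskip4mm
{\bf Theorem 1.2.} {\it For $D_\alpha(Z_n||Z)\to0$ it is necessary and
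sufficient that
\begin{equation}
D_\alpha(Z_{n_0}||Z)<\infty\quad\text{for some } n_0
\tag{1.2}
\end{equation}
and
\begin{equation}
\E\,e^{\langle t,X\rangle}<e^{\beta|t|^2/2}\quad\text{for every }
t\in\R^d\setminus\{0\}.
\tag{1.3}
\end{equation}
Under these conditions $D_\alpha(Z_n||Z)=O(1/n)$. If in addition $X$ is
symmetric, then $D_\alpha(Z_n||Z)=O(1/n^2)$.}

\vskip4mm
{\bf Theorem 1.3.} {\it Under $(1.2)$--$(1.3)$ there is a constant $c$ such
that, for all large $n$,
$$
|p_n(x)-\varphi(x)|\le c\,n^{-1/2}\,e^{-|x|^2/(2\beta)},\qquad x\in\R^d.
$$
For symmetric $X$, the factor $n^{-1/2}$ can be replaced by $n^{-1}$.}

\vskip4mm
Apart from necessity, we deduce all of this from one estimate. Let
$q_0=1,q_1,q_2,\dots$ be the Edgeworth polynomials of $X$, defined in Section 4,
and let $\|\cdot\|_r$ be the norm of $L^r=L^r(\R^d,dx)$.

\vskip4mm
{\bf Theorem 1.4.} {\it Assume $(1.2)$--$(1.3)$. Then $Z_n$ has a continuous
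density for all large $n$. For every integer $k\ge1$, and for both $r=\alpha$
and $r=\infty$,
$$
\bigg\|\frac{p_n-\varphi_{n,k}}{\varphi^{1/\beta}}\bigg\|_r=O\big(n^{-k/2}\big),
\qquad\text{where}\quad
\varphi_{n,k}=\varphi\,\sum_{j=0}^{k-1}\frac{q_j}{n^{j/2}}.
$$}

\vskip2mm
In [B-C-G], sufficiency is proved by dividing $\R^d$ into four zones. The
central zone is handled by the non-uniform Edgeworth expansion for densities,
quoted from [P] and [BR-R]. The others need pointwise bounds on $p_n$, and the
outermost one also needs a multilinear estimate for the critical moment
$\E\,e^{|Z_n|^2/(2\beta)}$. For necessity, the non-strict form of (1.3) is
proved first. Equality is then excluded by means of the same multilinear
estimate and an asymptotic analysis of integrals of the Laplace transform.

Two recent papers offer other routes to parts of the result. Fu and Li [F-L]
prove a lattice analogue. They keep the above scheme for sufficiency, but exclude
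equality in (1.3) using the stability of H\"older's inequality and a comparison
of three measures in total variation, and they suggest that this may carry over
to densities. Closest to the present proof is the work of Lai, Liu and Lu
[L-L-L], who recover the criterion and the expansion of Theorem 1.1 from a result
on non-identically distributed summands. They convert the Hermite series for
$\chi^2$ into a Bargmann--Fock norm and split the resulting integral over $\C$
into a disc and its complement. This rests on Parseval's identity and so
concerns $\alpha=2$.

Our proof is built on the function
$$
\Psi(z)=\big|\E\,e^{\langle z,X\rangle}\big|\,e^{-\beta|t|^2/2},
\qquad z=t+iy\in\C^d.
$$
It appears in [B-C-G] for real $z$, and in [L-L-L], together with its decay at
infinity, for complex $z$ when $\beta=2$ and $d=1$. We also take two devices from
[B-C-G]. One is H\"older's inequality for the Laplace transform (their
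Proposition 4.2). The other is Fourier inversion along ${\rm Re}\,z=x/\beta$
combined with the Hausdorff--Young inequality (their Proposition 13.1), a variant
of the saddle point method, cf. [D].

The simplification comes from applying both devices to the {\it error of
approximation} rather than to $p_n$. Applied to $p_n-\varphi$, the first gives
the strict inequality (1.3) at once, so there is no equality case. Applied to
$p_n-\varphi_{n,k}$, the second gives one bound for all $x$, so there are no zones
in $\R^d$ and no local limit theorem to quote. The multilinear estimate is
replaced by the observation that the Hausdorff--Young bound is a convolution.
The cases $d>1$ and $n_0>1$ need no separate treatment. All borrowed steps are
proved below; only textbook facts of real, complex and Fourier analysis are
assumed.

The sections are as follows.

\vskip2mm
\noindent 2. The weighted Laplace transform

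\noindent 3. Necessity part in Theorem 1.2

\noindent 4. Edgeworth expansion with Gaussian weight

\noindent 5. Sufficiency part and asymptotic expansions

\vskip6mm
\section{{\bf The Weighted Laplace Transform}}

\noindent
For a measurable function $v$ on $\R^d$, put
$$
\|v\|=\big\|v\,\varphi^{-1/\beta}\big\|_\alpha
=\bigg(\int\Big|\frac v\varphi\Big|^\alpha\varphi\,dx\bigg)^{1/\alpha},
\qquad\text{so that}\qquad D_\alpha(Z_n||Z)=\beta\log\|p_n\|.
$$
Points of $\C^d$ are always written as $z=t+iy$ with $t,y\in\R^d$. The product
$\langle\cdot,\cdot\rangle$ is extended bilinearly to $\C^d$, while
$|z|^2=|t|^2+|y|^2$. If $e^{\langle t,x\rangle}v(x)$ is integrable for every $t$,
define
$$
L_v(z)=\int e^{\langle z,x\rangle}v(x)\,dx,\qquad
\Psi_v(z)=|L_v(z)|\,e^{-\beta|t|^2/2}.
$$
Clearly $\Psi_{v+w}\le\Psi_v+\Psi_w$. With $u=v\,\varphi^{-1/\beta}$ and
$g=\varphi^{1/\beta}$, completing the square gives
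\begin{equation}
e^{\langle t,x\rangle-\beta|t|^2/2}\,v(x)=u(x)\,g(x-\beta t).
\tag{2.1}
\end{equation}
Thus $y\mapsto\Psi_v(t+iy)$ is the modulus of the Fourier transform of the
function (2.1), with the convention $\hat f(y)=\int e^{i\langle y,x\rangle}f(x)\,dx$.

In other words, $\Psi_v$ is the modulus of a short-time Fourier transform of $u$.
The next two propositions are variants of standard facts about that transform,
cf. [G]; the argument for part $c)$ goes back to Lieb [L].

\vskip4mm
{\bf Proposition 2.1.} {\it If $\|v\|<\infty$, then $L_v$ is well defined, and

$a)$ $\Psi_v(z)\le\|v\|$ for all $z\in\C^d$;

$b)$ $\Psi_v(z)\to0$ as $|z|\to\infty$;

$c)$ for $b=\max(\beta,2)$, the function $t\mapsto\int\Psi_v(t+iy)^b\,dy$ is
bounded and belongs to $L^\alpha$.}

\vskip4mm
{\bf Proof.} $a)$ By H\"older's inequality, the $L^1$-norm of (2.1) is at most
$\|u\|_\alpha\|g\|_\beta=\|v\|$.

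$b)$ If $w$ is smooth and compactly supported, then
$z_jL_w(z)=-L_{\partial_jw}(z)$ for each $j$, so $\Psi_w(z)=O(1/|z|)$ by $a)$.
In general $\Psi_v\le\Psi_w+\|v-w\|$, and such $w$ are dense for the norm
$\|\cdot\|$.

$c)$ The exponent conjugate to $b$ is $a=\min(\alpha,2)$. Since $1<a\le2$, the
Hausdorff--Young inequality $\|\hat f\|_b\le(2\pi)^{d/b}\|f\|_a$ applies to
(2.1) and gives
$$
\int\Psi_v(t+iy)^b\,dy\le(2\pi)^d\,\big[(|u|^a*g^a)(\beta t)\big]^{b/a}.
$$
Here $|u|^a\in L^{\alpha/a}$ and $g^a\in L^1\cap L^\infty$. So the convolution is
bounded by H\"older's inequality and lies in $L^{\alpha/a}$ by Young's inequality.
Hence it also lies in $L^{\alpha b/a}$. \qed

\vskip4mm
Conversely, $\Psi_v$ controls $v$ pointwise. Here $\|v\|$ is not assumed finite.

\vskip4mm
{\bf Proposition 2.2.} {\it Suppose that $L_v$ is well defined and that
$\Psi_v(t+iy)$ is integrable in $y$ for every $t$. Then $v$ has a continuous
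version, and for this version
$$
\frac{|v(\beta t)|}{\varphi(\beta t)^{1/\beta}}\le\int\Psi_v(t+iy)\,dy,
\qquad t\in\R^d.
$$}

\vskip2mm
{\bf Proof.} The case $t=0$ says that $\hat v$ is integrable, so we may take $v$
continuous. For each $t$, the function (2.1) is then continuous and integrable,
with an integrable Fourier transform. Fourier inversion at the point $x=\beta t$
gives $|u(\beta t)|\,g(0)\le(2\pi)^{-d}\int\Psi_v(t+iy)\,dy$. Finally,
$g(0)\ge(2\pi)^{-d}$. \qed

\vskip4mm
Now assume (1.2). By Proposition 2.1, the Laplace transform of $Z_{n_0}$ is finite
on $\R^d$, hence so is that of $X$. Therefore $L(z)=\E\,e^{\langle z,X\rangle}$ is
entire. The densities $p_n$ exist for $n\ge n_0$, and $L_{p_n}(z)=L(z/\sqrt n)^n$,
while $L_\varphi(z)=e^{\langle z,z\rangle/2}$. Consequently,
\begin{equation}
\Psi_{p_n}(z)=\Psi(z/\sqrt n)^n,\qquad
\Psi_\varphi(z)=e^{-(\beta-1)|t|^2/2-|y|^2/2}.
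\tag{2.2}
\end{equation}

\vskip6mm
\section{{\bf Necessity Part in Theorem 1.2}}

\noindent
Let $D_\alpha(Z_n||Z)\to0$, that is, $\|p_n\|\to1$. Then (1.2) holds trivially.
For each $\ep>0$ there is a constant $C_\ep$ such that
$$
|\xi-1|^\alpha\le\ep+C_\ep\,\big[\xi^\alpha-1-\alpha(\xi-1)\big],\qquad\xi\ge0,
$$
because the bracket is continuous, positive for $\xi\ne1$, and asymptotic to
$\xi^\alpha$ at infinity. Putting $\xi=p_n/\varphi$ and integrating against
$\varphi$, we get $\|p_n-\varphi\|^\alpha\le\ep+C_\ep(\|p_n\|^\alpha-1)$. Hence
$\|p_n-\varphi\|\to0$.

Fix $t\in\R^d\setminus\{0\}$. By (2.2) and Proposition 2.1\,$a)$ applied to
$p_n-\varphi$,
$$
\Psi(t)^n\,\le\,\Psi_\varphi(t\sqrt n)+\Psi_{p_n-\varphi}(t\sqrt n)
\,\le\,e^{-n(\beta-1)|t|^2/2}+\|p_n-\varphi\|\,\longrightarrow\,0.
$$
Thus $\Psi(t)<1$, which is (1.3). \qed

\vskip6mm
\section{{\bf Edgeworth Expansion with Gaussian Weight}}

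\noindent
From now on we assume (1.2)--(1.3). We first recall the classical construction of
the polynomials $q_j$, cf. [P], [BR-R]. Since $X$ has mean zero and identity
covariance, near the origin of $\C^d$ we have
$$
K(z):=\log L(z)-\tfrac12\langle z,z\rangle=\sum_{r\ge3}K_r(z),
$$
where $K_r$ is a real homogeneous polynomial of degree $r$, formed from the
cumulants of $X$ of order $r$. Define polynomials $P_j$ and $q_j$ by
\begin{equation}
\exp\big\{\ep^{-2}K(\ep z)\big\}=\sum_{j=0}^\infty P_j(z)\,\ep^j,\qquad
q_j\varphi=P_j(-\nabla)\varphi.
\tag{4.1}
\end{equation}
Thus $P_0=1$, $P_1=K_3$, $P_2=K_4+\frac12K_3^2$, and in general $P_j$ is a
polynomial in $K_3,\dots,K_{j+2}$. Integration by parts shows that
$L_{q_j\varphi}=P_jL_\varphi$. Hence the error $v_n=p_n-\varphi_{n,k}$ has the
Laplace transform
\begin{equation}
L_{v_n}(z)=L(z/\sqrt n)^n-L_\varphi(z)\sum_{j=0}^{k-1}P_j(z)\,n^{-j/2}.
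\tag{4.2}
\end{equation}

\vskip2mm
{\bf Proof of Theorem 1.4.} Put $\kappa=\frac14\min(1,\beta-1)$, so that
$\Psi_\varphi(z)\le e^{-2\kappa|z|^2}$ by (2.2). As $K(z)=O(|z|^3)$, we can fix
$\delta>0$ such that $K$ is holomorphic in a neighborhood of the ball
$|z|\le2\delta$ and satisfies $|K(z)|\le\kappa|z|^2$ on this ball.

\vskip2mm
{\it Step 1: the function $\Psi$.} By (2.2),
$\Psi(z)^{n_0}=\Psi_{p_{n_0}}(z\sqrt{n_0})$. So Proposition 2.1 shows that $\Psi$
vanishes at infinity and that, with $m=n_0\max(\beta,2)$, the function
$$
h(t)=\int\Psi(t+iy)^m\,dy
$$
is bounded and belongs to $L^\alpha$. If $t\ne0$, then $\Psi(t+iy)\le\Psi(t)<1$
by (1.3). If $y\ne0$, then $\Psi(iy)<1$ as well, since the characteristic function
of the density $p_{n_0}$ has modulus less than one away from the origin. As $\Psi$
is continuous, it follows that
$$
\theta:=\sup_{|z|\ge\delta}\Psi(z)<1.
$$

\vskip2mm
{\it Step 2: the transform of the error.} Fix $n\ge m$ and $z\ne0$, and put
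$\rho=|z|/(\delta\sqrt n)$. As a function of $\ep\in\C$, the exponential in (4.1)
is holomorphic on the disc $|\ep|\le2\delta/|z|$, where its modulus is at most
$e^{\kappa|z|^2}$. Cauchy's inequality for Taylor coefficients gives
$|P_j(z)|\le e^{\kappa|z|^2}\big(|z|/(2\delta)\big)^j$, and therefore
\begin{equation}
\Psi_\varphi(z)\,|P_j(z)|\,n^{-j/2}\le2^{-j}\rho^j\,e^{-\kappa|z|^2},\qquad j\ge0.
\tag{4.3}
\end{equation}

If $\rho\le1$, then $\ep=n^{-1/2}$ lies inside the disc, and (4.1) gives
$L(z/\sqrt n)^n=L_\varphi(z)\sum_{j\ge0}P_j(z)\,n^{-j/2}$. So only the terms with
$j\ge k$ survive in (4.2), and for these $\rho^j\le\rho^k$.

If $\rho>1$, we estimate the terms of (4.2) separately. Now $\rho^j\le\rho^k$ for
$j<k$, while $\Psi(z/\sqrt n)^n\le\theta^{n-m}\Psi(z/\sqrt n)^m$.

In both cases, summing (4.3) yields
\begin{equation}
\Psi_{v_n}(z)\le2\,\Big(\frac{|z|}{\delta\sqrt n}\Big)^k e^{-\kappa|z|^2}
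+\theta^{n-m}\,\Psi(z/\sqrt n)^m.
\tag{4.4}
\end{equation}

\vskip2mm
{\it Step 3: inversion.} Integrate (4.4) over $y$ and apply Proposition 2.2. We
find that $v_n$, and hence $p_n$, has a continuous version, and that
$$
\frac{|v_n(\beta t)|}{\varphi(\beta t)^{1/\beta}}\le
Cn^{-k/2}e^{-\kappa|t|^2/2}+n^{d/2}\,\theta^{n-m}\,h(t/\sqrt n),\qquad t\in\R^d,
$$
with $C$ independent of $n$ and $t$. For $r=\alpha$ and $r=\infty$, the $L^r$-norm
of the first term on the right is $O(n^{-k/2})$. That of the second is at most
$n^d\,\theta^{n-m}\|h\|_r$, which decays exponentially. \qed

\vskip6mm
\section{{\bf Sufficiency Part and Asymptotic Expansions}}

\noindent
Since $D_\alpha(Z_n||Z)$ is a function of the norm $\|p_n\|$, Theorem 1.4 and the
triangle inequality allow us to replace $p_n$ by $\varphi_{n,k}$. This leads to
the following expansion, whose coefficients are those of Lemma 11.2 in [B-C-G].

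\vskip4mm
{\bf Proposition 5.1.} {\it Under $(1.2)$--$(1.3)$, for each integer $s\ge3$,
\begin{equation}
e^{(\alpha-1)D_\alpha(Z_n||Z)}=\|p_n\|^\alpha
=1+\sum_{j=1}^{s-2}\frac{b_j}{n^j}+O\big(n^{-(s-1)}\big),
\tag{5.1}
\end{equation}
where
\begin{equation}
b_j=\sum_{l=2}^{2j}\binom{\alpha}{l}
\sum_{\substack{\nu_1,\dots,\nu_l\ge1\\ \nu_1+\dots+\nu_l=2j}}
\E\,q_{\nu_1}(Z)\cdots q_{\nu_l}(Z).
\tag{5.2}
\end{equation}}

\vskip2mm
{\bf Proof.} Fix an integer $k\ge\max(\alpha,2s-2)$ and put
$R_n=\sum_{\nu=1}^{k-1}q_\nu(Z)\,n^{-\nu/2}$. The quantity
$\|\varphi_{n,k}\|^\alpha=\E\,|1+R_n|^\alpha$ is bounded in $n$, so Theorem 1.4
with $r=\alpha$ gives
$$
\|p_n\|^\alpha=\E\,|1+R_n|^\alpha+O(n^{-k/2}).
$$
For all real $\xi$,
$$
\bigg|\,|1+\xi|^\alpha-\sum_{l=0}^{k-1}\binom{\alpha}{l}\xi^l\,\bigg|
\le C_{\alpha,k}\,|\xi|^k.
$$
Indeed, this is Taylor's formula for $|\xi|\le\frac12$, and for $|\xi|>\frac12$
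each term on the left is $O(|\xi|^k)$ because $k\ge\alpha$. Since
$\E\,|R_n|^k=O(n^{-k/2})$, we obtain
\begin{equation}
\|p_n\|^\alpha=\sum_{l=0}^{k-1}\binom{\alpha}{l}\,\E R_n^l+O(n^{-k/2}).
\tag{5.3}
\end{equation}

The term with $l=1$ vanishes, as $\E\,q_\nu(Z)=P_\nu(0)=0$ for $\nu\ge1$. The
exponential in (4.1) is unchanged under $(\ep,z)\mapsto(-\ep,-z)$, so $P_\nu$ and
$q_\nu$ have the parity of $\nu$. Hence $\E\,q_{\nu_1}(Z)\cdots q_{\nu_l}(Z)=0$
whenever $\nu_1+\dots+\nu_l$ is odd. Multiplying out the powers $R_n^l$ in (5.3)
now gives (5.1)--(5.2). \qed

\vskip4mm
{\bf Proof of Theorem 1.2.} Necessity was shown in Section 3. Under (1.2)--(1.3),
the expansion (5.1) with $s=3$ gives $D_\alpha(Z_n||Z)=O(1/n)$. If $X$ is
symmetric, then $K_3=0$, so $q_1=0$ and $b_1=\binom{\alpha}{2}\,\E\,q_1(Z)^2=0$.
The same expansion then gives the rate $O(1/n^2)$. \qed

\vskip4mm
{\bf Proof of Theorem 1.1.} Take $d=1$ and $\alpha=\beta=2$. The criterion is a
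case of Theorem 1.2, and (5.1) becomes (1.1) with
\begin{equation}
c_j=\sum_{\nu=1}^{2j-1}\E\,q_\nu(Z)\,q_{2j-\nu}(Z).
\tag{5.4}
\end{equation}
Here $K_r(z)=\gamma_rz^r/r!$, where $\gamma_r$ is the $r$-th cumulant of $X$. Thus
$c_j$ is a polynomial in $\gamma_3,\dots,\gamma_{2j+1}$, and hence in
$\alpha_3,\dots,\alpha_{2j+1}$. By (4.1), $q_\nu$ is obtained from $P_\nu$ by
replacing each $z^r$ with the Hermite polynomial $H_r=(-1)^r\varphi^{(r)}/\varphi$.
In particular,
$$
q_1=\frac{\gamma_3}{6}\,H_3,\qquad
q_2=\frac{\gamma_4}{24}\,H_4+\frac{\gamma_3^2}{72}\,H_6.
$$
Since $\E\,H_r(Z)^2=r!$, $\gamma_3=\alpha_3$ and $\gamma_4=\alpha_4-3$, the stated
values of $c_1$ and $c_2$ follow. \qed

\vskip4mm
{\bf Proof of Theorem 1.3.} Apply Theorem 1.4 with $r=\infty$ and $k=1$. For
symmetric $X$ take $k=2$ instead; then $\varphi_{n,2}=\varphi$ because $q_1=0$. \qed

\vskip4mm
{\bf Remark 5.2.} The refinements (14.5) and (15.1) of [B-C-G] follow in the same
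way. If $d=1$ and $\gamma_3=\dots=\gamma_{s-1}=0$, then $q_\nu=0$ for
$1\le\nu<s-2$ and $q_{s-2}=\gamma_sH_s/s!$. Proposition 5.1 and Theorem 1.4 with
$k=s-1$ therefore give
\begin{align*}
D_\alpha(Z_n||Z)&=\frac{\alpha\gamma_s^2}{2\,s!}\,n^{-(s-2)}+O\big(n^{-(s-1)}\big),\\
\big\|(p_n-\varphi)\,\varphi^{-1/\beta}\big\|_\infty
&=\frac{|\gamma_s|}{s!}\,\big\|H_s\,\varphi^{1/\alpha}\big\|_\infty\,n^{-(s-2)/2}
+O\big(n^{-(s-1)/2}\big).
\end{align*}

\vskip2mm
{\bf Remark 5.3.} The coefficient $c_3$ is not determined by
$\alpha_3,\alpha_4,\alpha_5$. Indeed, $q_5$ involves only $H_r$ with $r\ge7$, so it
is orthogonal to $q_1$. Among $q_2,q_3,q_4$, the cumulant $\gamma_6$ occurs only in
the term $\gamma_6H_6/720$ of $q_4$. By (5.4), $c_3$ is thus the sum of
$\gamma_3^2\gamma_6/36$ and a polynomial in $\gamma_3,\gamma_4,\gamma_5$. Uniformly
small perturbations of $\varphi$ on $[-1,1]$ that preserve the moments of orders
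$0,1,2$ satisfy the conditions of Theorem 1.1. Among them one can vary $\alpha_6$
while keeping $\alpha_3\ne0$, $\alpha_4$ and $\alpha_5$ fixed.

\begin{thebibliography}{B-C-G}

\bibitem[B]{B} A. R. Barron. Entropy and the central limit theorem.
Ann. Probab. 14 (1986), 336--342.

\bibitem[BR-R]{BRR} R. N. Bhattacharya and R. Ranga Rao. Normal Approximation and
Asymptotic Expansions. Wiley, New York, 1976.

\bibitem[B-C-G]{BCG} S. G. Bobkov, G. P. Chistyakov and F. G\"otze. R\'enyi
divergence and the central limit theorem. Ann. Probab. 47 (2019), 270--323.
Statements and their numbers are quoted from the 2016 preprint arXiv:1608.01805.

\bibitem[B-G]{BG} S. G. Bobkov and F. G\"otze. R\'enyi divergences in central limit
theorems: Old and new. Probab. Surveys 22 (2025), 1--75.

\bibitem[D]{D} H. E. Daniels. Saddlepoint approximations in statistics.
Ann. Math. Statist. 25 (1954), 631--650.

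\bibitem[F]{F} S. V. Fomin. The central limit theorem: convergence in the norm
$\|u\|=(\int_{-\infty}^\infty u^2(x)e^{x^2/2}dx)^{1/2}$.
Zap. Nauchn. Sem. LOMI 119 (1982), 218--229.

\bibitem[F-L]{FL} Z. Fu and J. Li. Central limit theorem in R\'enyi divergence for
lattice random variables. arXiv:2608.16144 (2026).

\bibitem[G]{G} K. Gr\"ochenig. Foundations of Time-Frequency Analysis.
Birkh\"auser, Boston, 2001.

\bibitem[L-L-L]{LLL} C. Lai, S.-H. Liu and D. Lu. Normal approximation in $\chi^2$
distance for sums of conditionally independent random variables.
arXiv:2612.37508 (2026).

\bibitem[L]{L} E. H. Lieb. Integral bounds for radar ambiguity functions and Wigner
distributions. J. Math. Phys. 31 (1990), 594--599.

\bibitem[P]{P} V. V. Petrov. Sums of Independent Random Variables.
Springer, Berlin, 1975.

\end{thebibliography}

\end{document}
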